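\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{microtype}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\B}{\mathcal B}
\SetKw{Return}{return}

\title{A Short Analysis of Top Trading Cycles\\ with Indifferences under Matroid Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider agents who exchange indivisible objects, have ties in their preferences, and face a joint matroid constraint.
Kawase (2026) proved that the top-class trading cycles mechanism (TCTC) is individually rational, Pareto efficient, weakly group-strategy-proof, and computable in polynomial time in this setting.
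We give a simpler proof of the full theorem.
Complete the indifference classes fixed so far to a base by adding initial endowments greedily.
An agent then points to the owner of the one further endowment that her top class causes to be rejected.
The rejected set is monotone, which shows at once that trading cycles are feasible and that they persist.
A single comparison of two executions yields order independence, weak group-strategy-proofness, and strong group-strategy-proofness for strict preferences.
\end{abstract}

\section{Introduction}

Top trading cycles (TTC) is the standard way to exchange indivisible objects without money \citep{ShapleyScarf1974}.
Its analysis rests on two facts that are obvious in a housing market with strict preferences.
The trades along a cycle can be carried out together, and carrying them out leaves the other cycles intact.
Neither fact is obvious when preferences have ties and a constraint couples the assignments of different agents.

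\citet{Kawase2026} treats both complications in \emph{base markets}, where the assigned objects must form a base of a matroid.
These markets include school assignment with a generalized matroid constraint at each school.
The \emph{top-class trading cycles mechanism} (TCTC) of that paper promises a trading agent an indifference class and picks her object after all trading is over.
The main theorem states that TCTC is individually rational (IR), Pareto efficient (PE), weakly group-strategy-proof (WGSP), and computable in polynomial time.
Most of its proof goes into recovering the two facts above in a residual matroid that changes at every iteration.

\subsection{Our results}

We prove the same theorem for the same mechanism (\Cref{thm:main}), working in one matroid that depends on neither the iteration nor the reports.
Its elements are sets of objects.
Given a family $X$ of such sets, we add the initial endowments to $X$ greedily, from the lowest priority to the highest, and let $R(X)$ be the set of agents whose endowments are rejected.
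If $X$ consists of the classes fixed for the set $F$ of processed agents, then $R(X)=F$, and an agent with top class $T$ points to the agent $j$ with
\[
  R(X\cup\{T\})=F\cup\{j\}.
\]

The map $R$ is monotone, and each of the two facts follows from this in a few lines.
We thereby dispense with the simultaneous-exchange lemma, the counting bound for bases, and the counting proof of persistence in \citet[Lemmas~2 and~3]{Kawase2026}.
Monotonicity also lets us merge states from two executions, even on different profiles.
One comparison (\Cref{lem:compare}) then replaces both the cycle-swapping induction for order independence and the rescheduling argument for WGSP \citep[Propositions~2 and~4]{Kawase2026}.
It also gives strong group-strategy-proofness for strict preferences (\Cref{cor:strong}), which that paper imports from \citet{SuzukiEtAl2023}.
Beyond elementary properties of rank and closure, we use only the matroid intersection algorithm, and only for the running time.

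\subsection{Related work}

\citet{AlcaldeUnzuMolis2011} and \citet{JaramilloManjunath2012} extend TTC to housing markets with ties.
\citet{SuzukiEtAl2023} and \citet{ImamuraKawase2025} extend it to M-convex and generalized matroid constraints when preferences are strict.
The model, mechanism, and theorem considered here are due to \citet{Kawase2026}, whose proof is the only earlier one we know.
We keep that paper's short arguments for IR and PE, its domination observation, and its use of matroid intersection.
Its Lemma~2 considers the flats spanned by the lowest-priority remaining endowments, and this is the closest antecedent of $R$.
Our change is to scan all endowments, including those of processed agents, in a matroid common to all states.

The ingredients of our proof are classical.
The matroid on sets of objects comes from \citet{Rado1942} and \citet{Perfect1969}, and we include the standard argument that it is a matroid.
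Monotonicity of greedy rejection underlies the matroid generalization of stable matching by \citet{Fleiner2001}; in matching theory it is known as substitutability \citep{HatfieldMilgrom2005}.
Comparing a truthful and a deviating run of TTC cycle by cycle goes back to \citet{Roth1982} and \citet{Bird1984}.

\section{Preliminaries}\label{sec:preliminaries}

We abbreviate $A\cup\{e\}$ to $A+e$ and $A\setminus\{e\}$ to $A-e$.
A \emph{matroid} on a finite set is a nonempty family of \emph{independent} subsets that is closed under taking subsets and satisfies augmentation: if $A$ and $A'$ are independent and $|A|<|A'|$, then $A+e$ is independent for some $e\in A'\setminus A$.
Its \emph{bases} are the maximal independent sets.
The \emph{rank} $r(A)$ is the maximum size of an independent subset of $A$.
The set $A$ \emph{spans} $e$ if $r(A+e)=r(A)$, and the elements spanned by $A$ form its \emph{closure} $\cl(A)$.
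Closure is monotone and idempotent, and it preserves rank.

\subsection{Base markets}

Let $I=\{1,\ldots,n\}$ be the set of agents.
The finite set $E$ of objects is partitioned into sets $E_i$ $(i\in I)$, and agent $i$ has a weak preference $\succsim_i$, that is, a complete and transitive relation on $E_i$.
The constraint is the base family $\B$ of a rank-$n$ matroid on $E$.
A \emph{feasible allocation} $\mu$ gives each agent $i$ an object $\mu(i)\in E_i$ so that these $n$ objects form a member of $\B$.
One feasible allocation $\omega$ is the \emph{initial endowment}.
For $J\subseteq I$, put $\bar J=I\setminus J$, $E_J=\bigcup_{i\in J}E_i$, and $\mu(J)=\{\mu(i)\mid i\in J\}$.

\subsection{Properties of mechanisms}

A mechanism maps preference profiles to feasible allocations.
The following properties are required at every profile, where $\mu$ denotes the outcome at that profile.
\begin{itemize}[leftmargin=2em,itemsep=0pt]
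\item \emph{IR}: $\mu(i)\succsim_i\omega(i)$ for all $i$.
\item \emph{PE}: no feasible allocation is at least as good as $\mu$ for all agents and better for some agent.
\item \emph{WGSP}: no nonempty coalition can change its reports to obtain an outcome that all its members strictly prefer to $\mu$.
\item \emph{Strong group-strategy-proofness}: no coalition can change its reports to obtain an outcome that is at least as good as $\mu$ for all its members and better for one of them.
\end{itemize}

\section{The mechanism}\label{sec:mechanism}

This section recalls TCTC from \citet{Kawase2026}.
Agent $1$ has the highest priority and agent $n$ the lowest.
A linear order $\sqsubset$ on $E$ is fixed in advance.
It orders bases lexicographically: $B\mathrel{\triangleleft}B'$ means that the first object on which $B$ and $B'$ differ lies in $B$.

\subsection{Residual base family}

A \emph{state} is a family $X=\{T_f\mid f\in F\}$, where $F\subseteq I$ and $\emptyset\ne T_f\subseteq E_f$.
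We call $F$ its \emph{processed set} and $T_f$ the \emph{fixed class} of $f$.
The \emph{residual base family} at $X$ is
\begin{equation}\label{eq:residual}
 \tilde\B=\Bigl\{A\subseteq E_{\bar F}\Bigm| |A|=|\bar F|,\ A\cup\{y_f\mid f\in F\}\in\B\text{ for some choice of }y_f\in T_f\ (f\in F)\Bigr\}.
\end{equation}
An object is a \emph{nonloop at $X$} if it lies in some member of $\tilde\B$.

\subsection{Pointing and cycle processing}

Given a state and a profile, the \emph{top class} $T_i$ of an agent $i\in\bar F$ is the best of her indifference classes that contain a nonloop.
Her \emph{target} is
\begin{equation}\label{eq:target}
 \tau(i)=\min\bigl\{h\in\bar F\bigm| \omega(\bar F)-\omega(h)+a\in\tilde\B\text{ for some }a\in T_i\bigr\}.
\end{equation}
We will see that both exist at every state that the mechanism reaches.
The arrows $i\to\tau(i)$ form the \emph{pointing graph}, which has a directed cycle, possibly of length one, whenever $F\ne I$.
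We identify a cycle with its set of agents.
An \emph{execution} is a run of \Cref{alg:tctc} with any choice of cycles.

\begin{algorithm}[htbp]
\caption{TCTC \citep{Kawase2026}}\label{alg:tctc}
\small
$X\gets\emptyset$ and $F\gets\emptyset$\;
\While{$F\ne I$}{
  Find the top classes $T_i$ and the pointing graph at $X$, and pick a cycle $C$\;
  Process $C$ by setting $X\gets X\cup\{T_i\mid i\in C\}$ and $F\gets F\cup C$\;
}
\Return the $\triangleleft$-first base of $\B$ that meets all of $T_1,\ldots,T_n$\;
\end{algorithm}

\begin{example}\label{ex:houses}
Agents $1,2,3$ own houses $a,b,c$, respectively.
An object is an agent--house pair, and three objects form a base if they use different houses.
Agent $1$ ranks $a$ and $b$ jointly first, agent $2$ ranks $c$ alone first, and agent $3$ ranks $a$ alone first.
The initial arrows are $1\to1$, $2\to3$, and $3\to1$, so the class $T_1=\{(1,a),(1,b)\}$ is fixed.
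Now $(3,a)$ can replace $\omega(2)$, because agent $1$ can move to $b$.
Agents $2$ and $3$ therefore form a cycle, and the agents receive $b,c,a$, respectively.
\end{example}

\section{Main results}\label{sec:analysis}

We prove the following theorem.

\begin{theorem}[{\citealp[Theorem~1 and Proposition~2]{Kawase2026}}]\label{thm:main}
For any base market and any profile of weak preferences, all executions of TCTC return the same feasible allocation.
The resulting mechanism is IR, PE, and WGSP.
It can be computed in time polynomial in $n$ and $|E|$ with an oracle that tests membership in $\B$.
\end{theorem}

\Cref{subsec:structure} describes the pointing graph through greedy rejection and proves feasibility (\Cref{prop:feasible}).
\Cref{subsec:welfare} proves IR and PE (\Cref{prop:welfare}), and then order independence and WGSP (\Cref{prop:incentives}).
\Cref{subsec:computation} bounds the running time (\Cref{prop:time}).

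\subsection{Structure of cycle processing}\label{subsec:structure}

Call a family $X\subseteq 2^E$ \emph{independent} if its members $T$ have distinct representatives $x_T\in T$ that form an independent set of the matroid on $E$.

\begin{lemma}[\citealp{Rado1942,Perfect1969}]\label{lem:matroid}
The independent families form a matroid on the ground set $2^E$.
\end{lemma}

\begin{proof}
Only augmentation needs an argument.
Let $X$ and $Y$ be independent with $|X|<|Y|$.
Choose representatives $(x_T)_{T\in X}$ and $(y_T)_{T\in Y}$ as above that agree on as many members of $X\cap Y$ as possible.
By augmentation in $E$, some $y_S$ with $S\in Y$ lies outside $\{x_T\mid T\in X\}$ and extends it to an independent set.
If $S\in X$, replacing $x_S$ by $y_S$ would create one more agreement.
Hence $S\notin X$, and $X+S$ is independent.
\end{proof}

From now on, $r$ and $\cl$ refer to this matroid.
It has rank $n$, and the singletons $W_j=\{\omega(j)\}$ form a base.
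The \emph{greedy scan} from a family $X\subseteq2^E$ starts with $X$ and examines $j=n,n-1,\ldots,1$ in turn.
It \emph{rejects} $j$ if the current family spans $W_j$, and otherwise adds $W_j$ to the family.
The final family spans every $W_j$ and so has rank $n$.
Let $R(X)\subseteq I$ be the set of rejected agents.

\begin{lemma}\label{lem:greedy}
For all $X\subseteq Y\subseteq2^E$, we have $|R(X)|=r(X)$ and $R(X)\subseteq R(Y)$.
\end{lemma}

\begin{proof}
Each addition raises the rank by one, so the scan from $X$ makes $n-r(X)$ additions and $r(X)$ rejections.
Skipping a spanned element does not affect the closure.
Thus $j\in R(X)$ if and only if $W_j\in\cl(X\cup\{W_{j+1},\ldots,W_n\})$, and this condition is monotone in $X$.
\end{proof}

Call a state $X$ with processed set $F$ \emph{balanced} if $R(X)\supseteq F$.
Since $|R(X)|=r(X)\le|X|=|F|$, a balanced state is independent and satisfies $R(X)=F$.
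The next lemma translates the definitions of \Cref{sec:mechanism} into statements about $R$.

\begin{lemma}\label{lem:pointing}
Let $X$ be a balanced state with processed set $F$.
Then $\omega(\bar F)\in\tilde\B$.
For $i\in\bar F$ and $\emptyset\ne T\subseteq E_i$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.5em,itemsep=0pt]
\item $T$ contains a nonloop at $X$;
\item $X+T$ is independent;
\item $R(X+T)=F+j$ for some $j\in\bar F$.
\end{enumerate}
In this case, $j$ is the least $h\in\bar F$ such that $\omega(\bar F)-\omega(h)+a\in\tilde\B$ for some $a\in T$.
\end{lemma}

\begin{proof}
The scan from $X$ ends with $X\cup\{W_k\mid k\in\bar F\}$.
This family has rank $n$, which means that $\omega(\bar F)\in\tilde\B$.
The objects in \eqref{eq:residual} provide representatives showing that (a) implies (b), and \Cref{lem:greedy} shows that (b) implies (c).

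Assume (c), and put $Z_h=(X+T)\cup\{W_k\mid k\in\bar F-h\}$ for $h\in\bar F$.
Then
\[
 r(Z_h)=n\iff\omega(\bar F)-\omega(h)+a\in\tilde\B\text{ for some }a\in T,
\]
because both sides say that a base can be formed by taking one object from each of the $n$ sets listed in $Z_h$.
(A set is listed twice only if $T=W_i$ and $h\ne i$, and then both sides fail.)
The scan from $X+T$ ends with $Z_j$, so $r(Z_j)=n$ and (a) holds.
That scan rejects $j$ because $(X+T)\cup\{W_k\mid k\in\bar F,\ k>j\}$ spans $W_j$.
For $h<j$, the entry $W_j$ of $Z_h$ is therefore spanned by the other $n-1$ entries, and $r(Z_h)<n$.
\end{proof}

At a balanced state, each $i\in\bar F$ thus has $\omega(i)$ as a nonloop.
Her top class and target exist under every profile, and they satisfy
\begin{equation}\label{eq:key}
 R(X+T_i)=F+\tau(i).
\end{equation}
Feasibility and persistence of cycles now follow from the monotonicity of $R$.

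\begin{proposition}\label{prop:feasible}
Every execution visits only balanced states and returns a feasible allocation.
\end{proposition}

\begin{proof}
The empty state is balanced.
If a cycle $C$ is processed at a balanced state $X$, then \eqref{eq:key} and monotonicity give
\[
 R(X\cup\{T_i\mid i\in C\})\supseteq F\cup\tau(C)=F\cup C,
\]
so the next state is balanced.
After at most $n$ iterations, the state is $\{T_1,\ldots,T_n\}$.
It is independent, so some base meets every $T_i$, and any such base is a feasible allocation.
\end{proof}

\begin{lemma}\label{lem:persistence}
Fix a profile and balanced states $X\subseteq Y$, and let $G$ be the processed set of $Y$.
Every cycle $C$ at $X$ that is disjoint from $G$ is a cycle at $Y$, with the same top classes and targets.
\end{lemma}

\begin{proof}
Let $i\in C$ have top class $T_i$ and target $j$ at $X$.
By \eqref{eq:key} and monotonicity, $R(Y+T_i)\supseteq G+j$.
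Equality holds because $j\notin G$ and $r(Y+T_i)\le|G|+1$.
By \Cref{lem:pointing}, $T_i$ contains a nonloop at $Y$.
A better class $T$ does not, since $X+T$ is dependent and hence so is $Y+T$.
Thus $T_i$ is the top class of $i$ at $Y$, and \eqref{eq:key} at $Y$ shows that her target is $j$.
\end{proof}

\subsection{Welfare and incentives}\label{subsec:welfare}

Suppose that an execution returns $\mu$ and processes agent $i$ at the state $\{T_f\mid f\in F\}$.
Every feasible allocation $\nu$ satisfies
\begin{equation}\label{eq:domination}
 \nu(f)\in T_f\text{ for all }f\in F\quad\Longrightarrow\quad\mu(i)\succsim_i\nu(i).
\end{equation}
Indeed, the premise gives $\nu(\bar F)\in\tilde\B$, so $\nu(i)$ is a nonloop, while $\mu(i)$ lies in the top class of $i$.
This observation and the next proof are taken from \citet[Lemma~4 and Proposition~3]{Kawase2026}.

\begin{proposition}\label{prop:welfare}
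The outcome $\mu$ of every execution is IR and PE.
\end{proposition}

\begin{proof}
When $i$ is processed, $\omega(i)$ is a nonloop, so $\mu(i)\succsim_i\omega(i)$.
Let $\nu$ be feasible and at least as good as $\mu$ for everyone.
If some agent strictly prefers $\nu$, let $i$ be such an agent who is processed earliest.
Every agent $f$ in an earlier cycle is indifferent between $\nu(f)$ and $\mu(f)$, so $\nu(f)\in T_f$.
This contradicts \eqref{eq:domination}.
\end{proof}

To compare two executions, we take the union of a state of each.

\begin{lemma}\label{lem:compare}
Let an execution on $\succsim_I$ fix classes $(T_i)_{i\in I}$ and return $\mu$, and let an execution on $\succsim'_I$ fix classes $(T'_i)_{i\in I}$ and return $\mu'$.
If $\mu\ne\mu'$, then some agent $i$ satisfies
\[
 {\succsim_i}\ne{\succsim'_i},\qquad T_i\ne T'_i,\qquad\text{and}\qquad\mu(i)\succsim_i\mu'(i).
\]
\end{lemma}

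\begin{proof}
Call a cycle \emph{shared} if both executions process it and fix the same classes for its agents.
The classes determine the outcome, so the first execution has an earliest cycle $C$ that is not shared.
Let $C'$ be the earliest cycle of the second execution that meets $C$.
Let $X$ and $X'$ be the states at which $C$ and $C'$ are processed, with processed sets $F$ and $F'$.

The set $F$ is a union of shared cycles, so $T_f=T'_f$ for $f\in F$.
Hence $Y=X\cup X'$ is a state with processed set $F\cup F'$, and it is balanced because $R(Y)\supseteq R(X)\cup R(X')=F\cup F'$.
The cycle $C$ avoids $F'$ by the choice of $C'$.
The cycle $C'$ avoids $F$, since otherwise it would be one of the shared cycles inside $F$ and could not meet $C$.
Thus both cycles avoid $F\cup F'$, and \Cref{lem:persistence} applies to each.
At $Y$, the set $C$ is a cycle under $\succsim_I$ with top classes $T_i$, and $C'$ is a cycle under $\succsim'_I$ with top classes $T'_i$.

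At a given state, an agent's top class determines her target.
If $T_i=T'_i$ for all $i\in C\cap C'$, then every agent in this nonempty intersection has the same successor on both cycles.
This forces $C=C'$ and makes $C$ shared, contrary to its choice.
Hence $T_i\ne T'_i$ for some $i\in C\cap C'$.
These are her top classes at the same state $Y$, so her two reports differ.
Finally, $\mu'(f)\in T'_f=T_f$ for all $f\in F$, and \eqref{eq:domination} gives $\mu(i)\succsim_i\mu'(i)$.
\end{proof}

\begin{proposition}\label{prop:incentives}
All executions on the same profile have the same outcome, and TCTC is WGSP.
\end{proposition}

\begin{proof}
By \Cref{lem:compare}, different outcomes require different profiles.
If a coalition changes the outcome by misreporting, apply the lemma with $\succsim_I$ as the true profile.
The agent it provides has changed her report, so she belongs to the coalition, and she does not strictly gain.
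\end{proof}

The same lemma gives more when the indifference classes are known in advance.

\begin{corollary}\label{cor:strong}
Fix a partition of each $E_i$, and allow only preferences and reports whose indifference classes are its blocks.
On this domain, TCTC is strongly group-strategy-proof.
In particular, this holds on the domain of strict preferences.
\end{corollary}

\begin{proof}
If a misreport changes the outcome, the coalition member given by \Cref{lem:compare} moves to a different block without gaining.
She is therefore strictly worse off.
\end{proof}

\subsection{Computation}\label{subsec:computation}

We use the matroid intersection algorithm: given independence oracles for two matroids on $E$, a largest common independent set can be found in time polynomial in $|E|$ (\citealp{Edmonds1979}; \citealp[Theorem~41.4]{Schrijver2003}).

\begin{proposition}\label{prop:time}
The outcome of TCTC can be computed with a number of operations and membership queries that is polynomial in $n$ and $|E|$.
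\end{proposition}

\begin{proof}
Membership queries suffice to test whether $A\subseteq E$ is independent.
Start with $B=\omega(I)$, and while there is an $e\in A\setminus B$, look for $b\in B\setminus A$ with $B-b+e\in\B$ and make this exchange.
If $A$ is independent, such a $b$ exists, because $(A\cap B)+e$ extends to a base inside $B+e$.
Thus $A$ is independent exactly when the procedure reaches $A\subseteq B$, and at most $n$ exchanges are made.
By intersection with a partition matroid, we can therefore decide in polynomial time whether some base meets each of $n$ given disjoint sets.

For a set $A\subseteq E_{\bar F}$ of size $|\bar F|$, one such test decides whether $A\in\tilde\B$: use the fixed classes and the singletons of $A$.
By \Cref{lem:pointing}, all top classes and targets can be read off from the answers for the at most $n|E|$ sets $\omega(\bar F)-\omega(h)+a$ of this size.
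There are at most $n$ iterations.

For the final selection, set $A_i=T_i$ for all $i$ and examine the objects in the order $\sqsubset$.
If the current object $e$ lies in some $A_i$, replace $A_i$ by $\{e\}$, provided that some base still meets all $n$ sets.
This takes each object whenever the earlier decisions allow it, and so finds the $\triangleleft$-first base with at most $|E|$ further tests.
\end{proof}

\Cref{prop:feasible,prop:welfare,prop:incentives,prop:time} together prove \Cref{thm:main}.

\end{document}
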